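# A JAMMING TRANSITION IN THE DRIVEN KOB–ANDERSEN MODEL: STATIONARY CURRENT AND CRITICAL WIDTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article we prove that the driven Kob–Andersen lattice gas jams at a finite field in a periodic channel of length $L$ and fixed width $H\ge 36$. At any density below $2/H$ and sufficiently strong field $E$, the stationary current is bounded away from zero uniformly in $L$. In an interval of densities above $2/H$ it is exponentially small in $EL$, even when no particle is permanently frozen, and the current–field relation is non-monotonic. The cause is a trap made of two crossing walls, which the dynamics builds with probability at least $e^{-CL}$ and keeps for a time $e^{cEL}$. At higher densities, up to maximal packing, the same trap makes empty stretches of the channel exponentially rare, and an exponentially small bias suppresses the current.

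## 1. Stationary currents in kinetically constrained models

### 1.1 The current and its large deviations

Let $Q(t)$ be the total displacement along the field of the particles of a lattice gas in a periodic system of length $L$. Its large deviation function is

$$\psi(s)=\lim_{t\to\infty}\frac1t\log\big\langle e^{-sQ(t)}\big\rangle .$$

In a finite communicating class, $\psi$ is smooth, convex and independent of the initial state. The quantity $-\psi'(s)$ is the displacement per unit time in the ensemble of histories biased by $s$. The stationary current through a cross-section is $J=-\psi'(0)/L$.

In kinetically constrained models, a small bias against the activity selects inactive histories [1]. For one-dimensional spin models the required bias is of order $1/L$ [2]. Such results do not say whether the unbiased dynamics is active or inactive.

### 1.2 Earlier work on driven models

Sellitto [4] added a uniform field to the Kob–Andersen model [3]. His simulations show a monotonic, saturating current at densities below about $0.79$, and negative differential resistance above. Turci and Pitard found numerically a first-order singularity of $\psi$ at strong field [5]. They then confined the system, observed a bimodal current and a critical width, and attributed the blocking to long-lived walls meeting at T-junctions [6]; see also [7]. Jamming has also been observed numerically in a gravity-driven variant [8].

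Frozen structures and ergodicity of the undriven model are analysed in [9, 10]. Strong blocking by a drive is known in other, one-dimensional models, such as the ABC model [11] and the constrained exclusion process of [12]. For Sellitto's model the stationary measure is unknown, and we know of no proof that its current decreases or vanishes.

Can walls built by the dynamics dominate the stationary state, and from which density? We answer these questions in the confined geometry of [6], without computing the stationary measure.

Three ideas are borrowed. Transport by lines of vacancies comes from [9]. Exponentials of height functions go back to [13]. The comparison between the rarity and the depth of a trap comes from biased motion in static disorder [14].

## 2. The driven Kob–Andersen model in a channel

We place $N=\lambda L$ particles on $\mathbb Z_L\times\mathbb Z_H$, at most one per site. The density is $\rho=\lambda/H$, and $n_x$ is the number of particles in column $x$.

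A jump to a vacant neighbouring site is *legal* if the particle has another vacant neighbour and the destination has a vacant neighbour. Legal jumps to the right (*forward*), up and down have rate 1. Legal jumps to the left (*backward*) have rate $e^{-E}$. This is the model of [4, 6] in continuous time.

The reverse of a legal jump is legal. Two adjacent full columns are frozen, so they can be neither destroyed nor created. The same holds for two adjacent full rows. We exclude these static obstructions and call all other configurations *admissible*. Admissibility is preserved by the dynamics.

Fix $H$ and $0<\delta<1$. The positive constants $c,C,E_0,L_0$ depend only on $H$ and $\delta$. We always take $L\ge L_0$, and we write

$$\varepsilon=\exp\Big(-\frac{\delta EL}{4H}\Big).$$

### 2.1 Main results

**Theorem 1.** *Let $E\ge E_0$, and consider any stationary measure on admissible configurations.*

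*(a) If $H\ge4$ and $\delta\le\lambda\le2-\delta$, then $J\ge c$.*

*(b) If $H\ge36$ and $2+\delta\le\lambda\le 3-18/H$, then $0\le J\le\varepsilon$.*

The strong-field critical density is therefore exactly $2/H$. Equivalently, at a fixed density $\rho\le1/18$, widening the channel through $H^*=2/\rho$ makes it jam.

Let $\mathcal E$ be the set of admissible configurations with four consecutive empty columns. In a communicating class that meets $\mathcal E$, no particle is permanently frozen (Section 4.4).

**Corollary.** *In the range of Theorem 1(b), and in any class meeting $\mathcal E$, we have $J=0$ at $E=0$, $J>0$ for every $E>0$, and $J\to0$ as $E\to\infty$.*

The second theorem extends to all higher densities, including the value $0.8$ simulated in [6]. Note that admissibility forces $\lambda\le H-\frac12$.

**Theorem 2.** *Let $H\ge4$, $2+\delta\le\lambda\le H-\frac12-\delta$ and $E\ge E_0$. In any class meeting $\mathcal E$, with stationary measure $\pi$,*

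$$\pi(\mathcal E)\le\varepsilon,\qquad\text{and}\qquad -\psi'(s)\le\varepsilon/s\quad\text{for all }s>0 .$$

For comparison, the stationary measure of the unconstrained exclusion process is uniform. It contains four consecutive empty columns with probability tending to one as $L\to\infty$.

### 2.2 Elementary moves

Let $I$ be the set of all rows, or an interval of at least two rows. We call rows $2,\dots,H-1$ the *lane*. When $I$ is the lane or all rows, a *block* is a pair of adjacent columns that is full in the rows $I$, except for the site of row 2 in the right-hand column.

**Lemma 1.**

*(i) A particle that is alone in a rectangle with both sides at least 2 can follow any path in that rectangle.*

*(ii) Suppose that, in the rows $I$, column $x+1$ is empty, column $x$ is not empty, and columns $x-1,x$ are not both full. Then some particle of column $x$ in these rows has a legal forward jump.*

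*(iii) A block can be filled, one particle at a time, by forward jumps out of an otherwise empty rectangle on its left.*

*Proof.* (i) Every site has at least two neighbours in the rectangle.

(ii) If column $x$ has a vacancy in the rows $I$, take a particle vertically adjacent to one. Otherwise take the particle next to a vacancy of column $x-1$. The destination has a vacant vertical neighbour.

(iii) Fill the right column and then the left one, each in order of decreasing distance to row 2. Every site has a vacant neighbour when it is filled. ∎

The last hypothesis of (ii) follows from admissibility if $I$ is all rows. It also follows if $I$ is the lane and rows 0, 1 are full in columns $x-1,x$. Part (ii) remains true with rows and columns exchanged.

We obtain lower bounds on probabilities by steering the process.

**Lemma 2.** *Modify the dynamics, possibly depending on the past, in two ways: suppress legal jumps of total rate at most $C$ at each time, and perform at most $m$ prescribed backward jumps at rate 1. Suppose the modified process reaches a set in mean time at most $CL$. Then the true process reaches it within time $C'L$ with probability at least $e^{-C'L-mE}$, where $C'$ depends only on $C$.*

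*Proof.* By Markov's inequality, the modified process succeeds by time $T=2CL$ with probability at least $1/2$. On successful paths, stopped at the hitting time, the density of the true law with respect to the modified law is at least $e^{-mE-CT}$. ∎

## 3. Blocking dynamics

In this section $H$ and $\lambda$ are as in Theorem 2.

### 3.1 Lifetime of a trap

The *frame* consists of rows 0, 1 and columns 0, 1. All its sites are occupied except the *key* $(0,0)$. The remaining rectangle is the *box*. It contains $n=N-2L-2H+5$ particles.

Let $\eta^*$ be the configuration in which the box is filled with lane blocks from its right end. The last block may be incomplete, and is filled in the order of Lemma 1(iii).

```
y=5   . . . . . . # # # # # #
y=4   . . . . . . # # # # # #
y=3   . . . . . . # # # # # #       field -->
y=2   . . . . . . # . # . # #
y=1   # # # # # # # # # # # #
y=0   # # # # # # # # # # k #
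                        x=0 1
```

*Figure 1. The trap $\eta^*$ for $H=6$. Particles are marked #, and the vacant key is marked k. Both directions are periodic.*

Set

$$\Delta=\Big\lfloor \frac n{2H}\Big\rfloor\ge\frac{\delta L}{2H}-2,\qquad \gamma=2^{HL+1}e^{-E\Delta}.$$

**Lemma 3.** *Starting from $\eta^*$, the frame changes before time $t$ with probability at most $\gamma t$. In the class of $\eta^*$, $\psi(s)\ge-\gamma$ for all $s$.*

*Proof.* The key has no vacant neighbour, so no particle can enter it. Each frame particle has at most one neighbour in the box, so it can jump only if it is also adjacent to the key. The only candidates are $(-1,0)$ and $(0,-1)$, and both would jump to the corner $(-1,-1)$ of the box.

The frame can therefore change only from an *exit* configuration, in which this corner and one of its box neighbours are vacant. The total rate of change is then at most 2.

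Let $p_\eta(r)$ be the number of box particles in columns $-r,\dots,-1$, and put $\kappa(r)=r(H-2)-\lceil r/2\rceil$. Then $p_{\eta^*}(r)=\min\{n,\kappa(r)\}$. Define

$$V(\eta)=\sum_{r=1}^{L-2}\big(p_{\eta^*}(r)-p_\eta(r)\big).$$

A backward jump in the box raises $V$ by one. With the frame held fixed, the dynamics is thus reversible for the weight $e^{-EV}$. Starting from $\eta^*$, it is at $\eta$ with probability at most $e^{-EV(\eta)}$ at any time.

In an exit configuration, column $-1$ contains a vacancy, and columns $-2,-1$ together contain two. By admissibility, every pair of adjacent box columns contains one. Hence $p_\eta(r)\le\kappa(r)$ for odd $r$, and $p_\eta(r)\le\kappa(r)-1$ for even $r$.

Since also $p_\eta(r)\le n$, all terms of $V$ are nonnegative. Those with $r$ even and $r\le n/H$ are at least one. So $V\ge\Delta$ on exit configurations. There are at most $2^{HL}$ of them, which proves the first claim.

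For the second claim, start from the reversible law of the box dynamics on the configurations accessible from $\eta^*$. The mean rate of frame changes is at most $\gamma$. By Jensen's inequality, the frame survives until time $t$ with probability at least $e^{-\gamma t}$. On this event $|Q(t)|\le HL^2$, so $\psi(s)\ge-\gamma$. ∎

### 3.2 Formation of the trap

The depth of the trap grows with the field. We now show that the cost of building it does not.

**Proposition 4.** *Let $E\ge\log8$. From any configuration of $\mathcal E$, the process reaches a translate of $\eta^*$ within time $CL$ with probability at least $e^{-CL}$.*

*Proof.* We construct a modified process to which Lemma 2 applies with $m=0$.

**The sweeper.** A *sweeper* consists of four columns $x+1,\dots,x+4$ that are empty in the rows $I$. One *cycle* has three steps.

1. Columns $x-1$ and $x$ are annexed. They contain at most $2|I|-1$ particles in the rows $I$.
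2. These particles are extracted one at a time by Lemma 1(ii), column $x$ first. Each is carried to its place in a block in columns $x+3,x+4$ before the next is extracted.
3. Until the block is complete, the sweeper *waits* for a forward jump from column $x-2$ in the rows $I$. It then carries the admitted particle to its place.

All other jumps touching these six columns are suppressed. By Lemma 1, only forward and vertical jumps are needed. After a cycle, the sweeper has moved two columns to the left.

**First lap.** Take $I$ to be all rows. The particles deposited in rows 0, 1 become *wall* particles, and their jumps are suppressed from then on. The other particles of each completed block are released to the true dynamics. They can travel along the lane, around the torus, and be used again. Repeat until at most one column outside the sweeper has no wall.

**Closing the frame.** Number the columns so that the sweeper now occupies $-3,\dots,0$. Column 1 is the full column of the last block, and we do not release it. Annex column $-4$ only. Using first its non-wall particles and then admitted particles, fill the following sites in order:

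- column 0 except the key, in order of decreasing distance to row 0;
- the vacant sites of row 1 in columns $-4,\dots,-1$, from above;
- the vacant sites of row 0 in these columns, from below and from left to right.

Column $-4$ has at most $H$ particles, so all its non-wall particles have been extracted before any site of the second item is filled. Each site has a vacant neighbour when it is filled; for the last site, this neighbour is the key. The frame is now complete, and the lane is empty in columns $-4,\dots,-1$.

**Second lap.** Hold the frame fixed and take $I$ to be the lane. Run cycles without releasing the blocks, until every box particle has been deposited. There is enough room, because $n\le(H-\frac52-\delta)L$ and a lane block holds $2H-5$ particles. The final configuration is $\eta^*$.

**Suppressed rate.** A wall particle away from the ends of the wall has three occupied neighbours. The vacancies in the blocks of the second lap are isolated. Every suppressed legal jump is therefore within a bounded distance of the sweeper, an end of the wall, or the key. The total suppressed rate is at most $C$.

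**Duration.** The sweeper handles at most $CL$ particles. Each needs at most $C$ jumps, of rate at least one. The mean time during which it is *busy*, that is, not waiting, is at most $CL$. It remains to bound the waiting time.

Let $U$ be the interval of columns in which the true dynamics runs, apart from the suppressed wall jumps. Its right end touches the annexed columns. It extends to the left, around the torus, up to the back of the sweeper in the first lap, and up to column 2 afterwards.

Call the non-wall particles in $U$ *free*. Until the frame is closed there are at least $N-2L-3H\ge\delta L/2$ of them. In the second lap there is at least one whenever the sweeper waits.

Let $D_1\le D_2\le\cdots$ be the distances of the free particles from the rightmost column of $U$. Define

$$A=4^{\lceil1/\delta\rceil},\qquad\Phi=\sum_kA^{-k}2^{D_k},\qquad\Psi=\log(1+\Phi).$$

Call $k$ a *leader* if $k=1$ or $D_k\ge D_{k-1}+2$. Any other term of $\Phi$ is at most half of the preceding term. The leaders therefore contribute at least $\Phi/2$.

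Suppose the sweeper is waiting. The column to the right of a leader then contains only vacancies and wall particles. Apply Lemma 1(ii), with $I$ the non-wall rows of the leader's column. Its last hypothesis follows from admissibility, unless the column on the left belongs to the unfinished block. In that case row 2 is vacant there, and the hypothesis holds again.

So a forward jump from the leader's column occurs at rate at least one. It halves the leader's term, or deletes it if the particle is admitted. Other forward jumps also decrease $\Phi$.

A backward jump from a column doubles the smallest term of that column, and has rate at most $e^{-E}$ per particle. Backward jumps thus contribute at most $e^{-E}\Phi\le\Phi/8$ to the drift of $\Phi$.

The drift of $\Phi$ is consequently at most $-\Phi/8$ while the sweeper waits, and at most $\Phi/8$ while it is busy. During waiting, $\Phi\ge1/A$. By concavity, the corresponding drifts of $\Psi$ are at most $-1/(8(A+1))$ and $1/8$.

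There are three further changes of $\Psi$.

- Relabelling after a particle is annexed or admitted raises $\Psi$ by at most $\log A$.
- Moving the right end of $U$ to the left does not raise $\Psi$.
- Releasing a block adds at most $2H$ terms, each at most $A^{-\delta L/2}2^L\le1$. This raises $\Psi$ by at most $\log(1+2H)$.

These changes total at most $CL$. Initially $\Psi\le L$, and always $\Psi\ge0$. Dynkin's formula, applied up to a finite time which then tends to infinity, gives

$$\frac{\langle\text{waiting time}\rangle}{8(A+1)}\le CL+\frac{\langle\text{busy time}\rangle}{8}.$$

The mean duration is therefore at most $CL$, and Lemma 2 completes the proof. ∎

### 3.3 Consequences for the stationary state

**Lemma 5.** *Let $\mathcal A$ be a set containing no configuration with a translate of the frame. Suppose that from each point of $\mathcal A$, a translate of $\eta^*$ is reached within time $T$ with probability at least $p$. Then every stationary measure satisfies $\pi(\mathcal A)\le4T\gamma/p$.*

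*Proof.* Put $T_1=1/(2\gamma)$. For the stationary process, let $B_j$ be the event that it is in $\mathcal A$ at time $jT$ and outside $\mathcal A$ throughout $[(j+1)T,\,jT+T_1]$.

By Lemma 3 and the strong Markov property, $B_j$ has probability at least $\pi(\mathcal A)p/2$. The events $B_j$ with $0\le j\le T_1/T$ are disjoint, and there are at least $T_1/T$ of them. ∎

*Proof of Theorem 2.* Proposition 4 and Lemma 5 give $\pi(\mathcal E)\le e^{CL-E\Delta}$. This is at most $\varepsilon$ when $E_0$ and $L_0$ are large enough.

By Proposition 4, the class contains a translate of $\eta^*$. Convexity, $\psi(0)=0$ and Lemma 3 then give $-s\psi'(s)\le-\psi(s)\le\gamma\le\varepsilon$. ∎

## 4. Finite width analysis

Cut $x$ is the cross-section between columns $x$ and $x+1$. Define a height function $g$ at time zero by $g(0)=0$ and

$$g(x)-g(x-1)=\lambda-n_x. \tag{1}$$

Increase $g(x)$ by one at each forward jump across cut $x$, and decrease it by one at each backward jump. Then (1) holds at all times, $g$ has period $L$, and $|g(x)-g(x')|\le HL$. The stationary mean growth rate of $g(0)$ is $J$.

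### 4.1 Fewer than two particles per column

*Proof of Theorem 1(a).* Call cut $x$ a *front* if $n_x\ge1$ and $n_{x+1}\le1$. If $x$ is not a front, then $n_x=0$ or $n_{x+1}\ge2$. By (1), a neighbouring cut is then lower by at least $\delta$. Following such descents leads to a front without reversing direction. Hence

$$Z:=\sum_{x\in\mathbb Z_L}e^{-g(x)}\le\frac2{1-e^{-\delta}}\sum_{x\text{ front}}e^{-g(x)}. \tag{2}$$

At a front, the argument of Lemma 1(ii) gives a particle of column $x$ with a vacant neighbour above, below or to its left. It can jump forward, unless the single particle of column $x+1$ is in the same row. In that case the latter has a legal vertical jump, after which the forward jump is legal.

A forward jump across a front therefore occurs within unit time with probability at least $p_0>0$, depending only on $H$.

Let $F$ and $B$ count the forward and backward jumps across a cut in unit time. Then

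$$e^{B-F}\le e^B-(1-e^{-1})\mathbf 1_{\{F\ge1\}}.$$

Also $B$ is dominated by a Poisson variable of mean $He^{-E}$, so $\langle e^B\rangle\le\exp(2He^{-E})$. Summing over cuts and using (2),

$$\langle Z_{t+1}\mid\text{history up to }t\rangle\le\Big[\exp(2He^{-E})-\tfrac12p_0(1-e^{-1})(1-e^{-\delta})\Big]Z_t .$$

For $E\ge E_0$ the bracket is at most $e^{-c}$. Jensen's inequality gives $\langle g_t(0)\rangle\ge ct-CL$ at integer times, so $J\ge c$. ∎

### 4.2 Sparse windows and dams

From now on we assume the hypotheses of Theorem 1(b). We must show that a history carrying current passes through configurations from which the trap can be built.

Put $w=\lfloor H/6\rfloor\ge6$. A *sparse window* is a set of $w+1$ consecutive columns containing at most $3w-1$ particles. Since

$$\lambda\le3-\frac{18}H<\frac{3w}{w+1}, \tag{3}$$

every configuration has a sparse window. A *wall* across a set of columns is a pair of adjacent rows that are full in those columns. A sparse window has at most one wall, and contains no full column.

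**Lemma 6.** *Let $2\le u\le w$, and suppose $u+1$ consecutive columns contain at most $3u-1$ particles. By at most $C$ jumps within these columns, legal whatever lies outside, one can empty the first $u$ columns of all particles except those of a wall across all $u+1$ columns. Such a wall remains only if it was present initially.*

*Proof.* Regard all outside sites as occupied. Among the reachable configurations, choose one with the fewest particles in the first $u$ columns. There are finitely many configurations, so it is reachable in at most $C$ jumps.

Since $H\ge6u$, two adjacent rows are empty in all $u+1$ columns. Let $S$ be the maximal interval of rows that contains them and is empty in the first $u$ columns. If $S$ is all rows, we are done.

Otherwise, no particle of the first $u$ columns can jump into the rows $S$. If one could, Lemma 1(i) would let us carry it to the last column in one of the two empty rows, contradicting minimality.

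By Lemma 1(ii) with rows and columns exchanged, the two rows above $S$ are full in the first $u$ columns. So are the two rows below $S$. Three such rows would require $3u$ particles. The two pairs therefore coincide, and $S$ is their complement.

If one of these rows had a vacancy in the last column, the particle to its left could jump into $S$. So they form a wall across all $u+1$ columns. Such a wall is frozen under the jumps considered, and by reversibility of legal jumps it was present initially. ∎

Let $W$ be a sparse window with a wall, and label the rows of that wall 0, 1. Follow them to the left of $W$, up to the first column $d$ in which they contain a vacancy. This column exists by admissibility.

If columns $d$ and $d+1$ are both full in the lane, we say that $W$ is *dammed*, and call the full column $d+1$ its *dam*. A configuration is *closed* if all its sparse windows are dammed, and *open* otherwise. In particular, a sparse window without a wall makes a configuration open.

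Configurations with a frame are closed. Indeed, their sparse windows lie in the box columns and have column 1 as their dam.

**Proposition 7.** *From any open configuration, the process reaches $\mathcal E$ within time $CL$ with probability at least $e^{-CL-CE}$.*

*Proof.* We again use Lemma 2. Choose an undammed sparse window $W$. Perform the jumps of Lemma 6 with $u=w$, suppressing the other jumps that touch $W$. If $W$ has no wall, we reach $\mathcal E$.

If $W$ has a wall, suppress from the start all unprescribed jumps that touch columns $d,d+1$. Suppress also those of the wall particles from column $d+1$ through $W$. Only the ends of this wall contribute to the suppressed rate. After the clearing, $w$ consecutive columns are empty in the lane.

Move these empty columns to the left by steps 1 and 2 of the sweeper cycle. Deposit in their two rightmost columns, without waiting to complete the blocks. Stop when column $d+1$ is empty in the lane; if necessary, annex only one column in the last cycle.

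Extraction from the columns to the right of $d+1$ is possible by admissibility. Extraction from column $d+1$ is possible because $W$ was not dammed. This stage uses no backward jumps and has mean duration at most $CL$.

Since $w-1\ge5$, columns $d+1,\dots,d+5$ are now empty in the lane. The wall particle next to a wall-row vacancy of column $d$ can jump vertically into the lane. The five columns then contain ten particles and no wall. Lemma 6 with $u=4$ brings us to $\mathcal E$.

Only the two applications of Lemma 6 use prescribed backward jumps, so $m\le C$. ∎

### 4.3 Closed histories carry no current

Dams can appear and disappear along a history. The lowest dam, however, cannot rise.

**Proposition 8.** *Along any sequence of legal jumps through closed configurations, $g(0)$ increases by at most $2HL$.*

*Proof.* Extend configurations periodically in $x$. Let $M$ be the minimum of $g(a)$ over all dams $a$. Since $|g(0)-M|\le HL$, it suffices to show that $M$ does not increase in a jump $\eta\to\eta'$ between closed configurations.

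Let $a$ be a minimizing dam of $\eta$, belonging to a window $W$ with wall rows 0, 1. Every particle of column $a$ has two occupied vertical neighbours. It also has an occupied horizontal neighbour: on the left in the lane, and on the right in the wall rows. So the jump does not involve column $a$, and $g(a)$ is unchanged.

Let $W'$ be the first sparse window of $\eta'$ to the right of $a$, and let $a'$ be its dam.

*We claim that $a'\ge a$.* Suppose that $a'<a$. The wall of $W$ in $\eta$ and the wall of $W'$ in $\eta'$ both cross whichever of the two windows lies further left. If their rows differed, that window would contain at least $3(w+1)-1$ particles in both configurations, which is impossible. Both walls therefore use rows 0, 1.

It follows that column $a-1$ has no vacancy in these rows in $\eta'$. In $\eta$ it had one, say $(a-1,y)$, and it was full in the lane. The jump must have ended at $(a-1,y)$, and this was the only vacancy of the column.

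The particle did not come from column $a$. Nor did it come from column $a-2$, since columns $a-1$ and $a$ would then both be full. So it came from a lane site of column $a-1$.

For the jump to be legal, its destination needed a vacant neighbour, which can only be $(a-2,y)$. In $\eta'$, the window $W'$ therefore has $d=a-2$, and column $d+1$ has a vacancy in the lane. Thus $W'$ is not dammed. This contradiction proves the claim.

If $a'=a$, we are done. If $a'>a$, columns $a+1,\dots,a'-1$ contain no sparse window of $\eta'$. Split them into groups of $w+1$ columns and a remainder of at most $w$ columns.

By (3), each complete group contributes negatively to $\sum(\lambda-n_x)$. The remainder contributes at most $\lambda w$, and column $a'$ is full. Hence, in $\eta'$,

$$g(a')-g(a)\le\lambda w+\lambda-H\le3(w+1)-H\le0 .$$

So $M$ does not increase. ∎

### 4.4 Vanishing of the current

*Proof of Theorem 1(b).* Let $\mathcal O$ be the set of open configurations. Propositions 7 and 4, followed by Lemma 5, give

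$$\pi(\mathcal O)\le e^{CL+CE-E\Delta}.$$

There are $2HL$ bonds. In the stationary process, jumps starting in $\mathcal O$ thus occur at mean rate at most $2HL\,\pi(\mathcal O)$. By stationarity, the same bound holds for jumps ending in $\mathcal O$.

Each such jump changes $g(0)$ by at most one. Between them, $g(0)$ increases by at most $2HL$, by Proposition 8. Therefore

$$J\le4HL(2HL+1)\,\pi(\mathcal O)\le\exp\Big(CL+CE-\frac{\delta EL}{2H}\Big).$$

This is at most $\varepsilon$ for $E\ge E_0$ and $L\ge L_0$.

For the lower bound, write $r$ for the jump rates. Stationarity gives the usual entropy production identity [15],

$$ELJ=\sum_{\eta,\eta'}\pi(\eta)r(\eta,\eta')\log\frac{\pi(\eta)r(\eta,\eta')}{\pi(\eta')r(\eta',\eta)} .$$

Pairing each jump with its reverse shows that the sum is nonnegative. It vanishes only under detailed balance. ∎

*Proof of the Corollary.* At $E=0$ the uniform measure on the class is reversible, so $J=0$.

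From a configuration of $\mathcal E$, repeat steps 1 and 2 of the sweeper cycle forever, with $I$ all rows. Every lap moves each particle forward, so no particle is frozen, and no backward jump is used.

The class is finite, so this produces a closed path of configurations with positive displacement. For $E>0$ such a path rules out detailed balance, and hence $J>0$. The limit $E\to\infty$ follows from Theorem 1(b), because $L_0$ does not depend on $E$. ∎

## 5. Conclusions

We have proved that walls built by the dynamics can stop the stationary current of the driven Kob–Andersen model, at a finite field and in the limit of infinite length. The threshold is two particles per column, the number needed for a wall along the channel. This establishes, in a channel, a blocking mechanism of the kind proposed from simulations in [6]. It also shows that the stationary current–field relation is non-monotonic at densities far below $0.79$.

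The results concern the limit $t\to\infty$ taken before $L\to\infty$. The trap may take a time exponential in $L$ to form, so they are compatible with simulations that show steady flow at low density. The field $E_0$ depends on $H$ and $\delta$, and we have not optimized it.

The vanishing of the unbiased current is proved only for $2<\lambda\le3-18/H$. At higher densities, including $\rho=0.8$, we obtain only Theorem 2: thicker walls and parallel lanes can occur there, and Proposition 8 does not cover them. The unbiased current in that regime, at weak fields, and on the square torus remains open.
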